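# Approximating the trace distance between product states is DQC1-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The total variation distance between two product distributions has a fully polynomial approximation scheme. Its quantum analogue is the trace distance between two product states given by their local density matrices, for which the best known polynomial-time approximation factor is 4.73. We determine the approximability of this problem. A deterministic classical algorithm achieves relative error $\varepsilon$ in time $2^{\mathrm{poly}(1/\varepsilon)}$ times a fixed polynomial in the input length. A quantum computer with one clean qubit achieves it in fully polynomial time. Conversely, the problem is hard for the one-clean-qubit class DQC1, already for qutrits. Hence a classical fully polynomial randomised approximation scheme exists if and only if DQC1 = BPP for promise problems.

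## 1. Introduction

Let $\rho=\rho_1\otimes\dots\otimes\rho_n$ and $\sigma=\sigma_1\otimes\dots\otimes\sigma_n$, where the factors are explicit $d\times d$ density matrices with entries in $\mathbb Q(i)$. Let $\ell$ be the total input length. We want to approximate

$$D(\rho,\sigma)=\tfrac12\|\rho-\sigma\|_1 ,$$

the largest advantage with which a measurement can distinguish the two states. It may be exponentially small.

### Previous results

For diagonal matrices, $D$ is the total variation distance between product distributions. Computing it exactly is #P-hard [3]. Feng, Guo, Jerrum and Wang [8] gave a fully polynomial randomised approximation scheme (FPRAS). Feng, Liu and Liu [9] gave a deterministic scheme, and Anand, Benford and Guo [1] gave a randomised one running in linear time. Bhattacharyya, Cormode, Fu and Meel [2] obtained an FPRAS for mixtures of products and for structured probabilistic circuits.

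Much less is known for noncommuting factors. He, Myrisiotis, Nie and Wan [13] gave a polynomial-time $4.73$-approximation. Their main open question is whether a polynomial-time relative approximation scheme exists. Tensor powers in fixed local dimension can be handled by permutation symmetry; see [6]. General quantum algorithms such as [22] have cost polynomial in the rank of the states, which is exponential here.

### New results

*Trace Estimation* is the following problem. Given a circuit $U$ of two-qubit gates on $m$ qubits, and $1/\xi$ in unary, estimate $2^{-m}\operatorname{Re}\operatorname{Tr}U$ to within $\xi$. It is complete for DQC1 [17, 21]. In that model, a randomised classical computer may run quantum circuits on one pure qubit and polynomially many maximally mixed qubits. No polynomial-time classical algorithm for Trace Estimation is known, and it is widely conjectured that none exists.

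**Theorem 1.** A deterministic classical algorithm approximates $D(\rho,\sigma)$ within a factor $1\pm\varepsilon$ in time $2^{\mathrm{poly}(1/\varepsilon)}\,\mathrm{poly}(\ell)$.

**Theorem 2.** Approximating $D(\rho,\sigma)$ within a factor $1\pm\varepsilon$ reduces to Trace Estimation in deterministic time $\mathrm{poly}(\ell,1/\varepsilon)$. In particular, there is a fully polynomial quantum approximation scheme using one clean qubit.

**Theorem 3.** Trace Estimation reduces in deterministic polynomial time to estimating $D(\rho,\sigma)$ with inverse-polynomial additive error, for product states with $d=3$.

The reductions are Turing reductions. In Theorems 1 and 2, $d$ is part of the input. Since $D\le1$, a relative approximation is also an additive one, and we obtain the following equivalence.

**Corollary 4.** Let $d\ge3$ be fixed, or let $d$ be part of the input. The trace distance between product states has a classical FPRAS if and only if Trace Estimation has a classical randomised polynomial-time algorithm.

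Theorem 1 answers the question of [13] for every fixed $\varepsilon$. Corollary 4 shows that the theorem of [8] extends to quantum states only if DQC1 collapses to BPP. Moreover, improving the factor in Theorem 1 to $2^{(1/\varepsilon)^{o(1)}}$ would give a subexponential classical algorithm for Trace Estimation.

Familiar DQC1-complete problems take a circuit, a braid or an interacting Hamiltonian as input [5, 15, 21]. Here the input is two lists of $3\times3$ density matrices, with no interaction or entanglement between sites.

### Ideas

Both algorithms write $\|\rho-\sigma\|_1$ as an integral over scales $t$, such that only eigenvalues of $\rho$ and $\sigma$ comparable to $t$ matter at scale $t$. Classically, we expand the integrand into traces that factorise over the sites. Quantumly, we compress the relevant eigenspaces until they fill an inverse-polynomial fraction of a register, and convert between the two compressed eigenbases in place.

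For hardness, the trace distance gives access to $\operatorname{Tr}(\rho^{1/2}Y\rho^{1/2})_+$ for any sum $Y$ of one-site terms. A product state with steeply decreasing weights acts as a cap on the total number of excitations. Under this cap, $Y$ produces interactions between sites. We select among these interactions by resonance and assemble them into a circuit.

## 2. Conventions

The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. The positive part of a Hermitian matrix $M$ is $M_+$. We use Hölder's inequality for Schatten norms, and the fact that channels, including partial traces, contract the trace norm. We also use

$$|\operatorname{Tr}\varphi(M)-\operatorname{Tr}\varphi(M')|\le \operatorname{Lip}(\varphi)\,\|M-M'\|_1 \tag{1}$$

for Hermitian $M,M'$, which follows from Lidskii's theorem [4]. For positive semidefinite $G,G'$, the Powers–Størmer inequality [19] states that

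$$\|G^{1/2}-G'^{1/2}\|_2^2\le\|G-G'\|_1 . \tag{2}$$

Square roots, logarithms, gate entries and decompositions of local matrices are computed to polynomially many bits. We suppress the resulting exponentially small errors. We need only an eigendecomposition of some matrix close to a given local matrix, so no eigenvalue gaps are assumed.

## 3. Two reductions used by both algorithms

### 3.1 From relative to additive error

The *additive problem* is to estimate $\|A-B\|_1$ to within $\eta\le 1/2$, where $A$ and $B$ are tensor products of Hermitian matrices and $1\le\|A\|_1,\|B\|_1\le2$. The factors need not be positive.

**Lemma 5.** Let $X_1,\dots,X_n$ be traceless Hermitian matrices, and let $L=\sum_iX_i\otimes\bigotimes_{j\ne i}\rho_j$. If $\|L\|_1\le1/6$, then

$$\Big\|\bigotimes_i(\rho_i+X_i)-\rho-L\Big\|_1\le15\|L\|_1^2 .$$

*Proof.* We use decoupling by a random partition. Let $E_k$ be the sum of the terms in the expanded product that have exactly $k$ factors $X_i$. For $S\subseteq[n]$, put

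$$L_S=\sum_{i\in S}X_i\otimes\bigotimes_{j\in S\setminus\{i\}}\rho_j .$$

This is a partial trace of $L$, so $\|L_S\|_1\le\|L\|_1$.

Assign the sites independently and uniformly to classes $S_1,\dots,S_k$. A term of $E_k$ occurs in $L_{S_1}\otimes\dots\otimes L_{S_k}$ exactly when its $k$ sites lie in different classes. This has probability $k!/k^k\ge e^{-k}$. Taking expectations gives $\|E_k\|_1\le(e\|L\|_1)^k$. Now sum over $k\ge2$. ∎

**Proposition 6.** A $(1\pm\varepsilon)$-approximation of $D(\rho,\sigma)$ can be computed with $\mathrm{poly}(\ell,\log(1/\varepsilon))$ calls to the additive problem, each with $\eta=(\varepsilon/1000)^2$.

*Proof.* Assume $\varepsilon\le 1$. Put $\gamma=\varepsilon/1000$ and $X_i=\sigma_i-\rho_i$. If all $X_i$ vanish, output $0$. Otherwise $\lambda=\|L\|_1$ satisfies

$$2^{-O(\ell)}\le\max_i\|X_i\|_1\le\lambda\le2n.$$

Let $\Delta(s)=\|\bigotimes_i(\rho_i+sX_i)-\rho\|_1$, so that $\Delta(1)=2D(\rho,\sigma)$. Lemma 5 gives

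$$|\Delta(s)-s\lambda|\le15(s\lambda)^2\qquad\text{when }s\lambda\le1/6.$$

Start with $s=\gamma/(2n)$. Obtain an estimate $\hat\Delta(s)$ with error at most $\gamma^2$, and keep doubling $s$ until $\hat\Delta(s)\ge2\gamma$.

The procedure cannot stop while $s\lambda\le\gamma$, and it must stop when $3\gamma\le s\lambda\le6\gamma$. So it stops at some $s_*$ with $\gamma<s_*\lambda\le6\gamma$. Every queried product has trace $1$ and trace norm at most $1+\Delta(s)\le2$.

If $s_*\ge1$, then $\Delta(1)=(1\pm90\gamma)\lambda$ and $\hat\Delta(s_*)/s_*=(1\pm91\gamma)\lambda$. Output $\hat\Delta(s_*)/(2s_*)$.

If $s_*<1$, consider the channel that independently replaces each site $i$ by $\rho_i$ with probability $1-s_*$. Contractivity gives $\Delta(1)\ge\Delta(s_*)\ge\gamma$. Output $\hat\Delta(1)/2$, which has relative error at most $\gamma$. ∎

It remains to solve the additive problem, and error $O(\eta)$ suffices.

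Normalise the factors so that $A=\|A\|_1\bigotimes_iA_i$ with $\|A_i\|_1=1$, and do the same for $B$. Changing each factor by $O(\eta/n)$ in trace norm changes the answer by $O(\eta)$. We may therefore assume that each factor is given by an orthonormal eigenbasis and rational eigenvalues of modulus $\Omega(\eta/(nd))$.

The moduli form probability vectors $p_i$ for $A_i$ and $q_i$ for $B_i$. For $x\in[d]^n$, write $p(x)=\prod_ip_i(x_i)$, and use the same notation for substrings and for $q$. The eigenvalues $a_x$ of $A$ and $b_y$ of $B$ satisfy

$$p(x)\le|a_x|\le2p(x),\qquad q(y)\le|b_y|\le2q(y).$$

### 3.2 Separating the scales

The following construction is motivated by Haagerup's description of noncommutative $L^1$ spaces [12], but uses nothing from that theory.

Let $K=\lceil\eta^{-2}\rceil$. Let $w(u)$ equal $1$ for $|u|\le\log K$, equal $0$ for $|u|\ge\log(2K)$, and be linear in between. Define

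$$f(x)=x\,w(\log|x|),\qquad g(x)=\frac{x^2}{1+x^2},\qquad Z_t=f(A/t)-f(B/t),$$

with $f(0)=0$. Then $|f|\le2K$ and $\|Z_t\|\le4K$, and $g$ is 1-Lipschitz.

**Lemma 7.** The integral $\mathcal I=\int_0^\infty\operatorname{Tr}g(Z_t)\,dt$ equals $\frac\pi2\|A-B\|_1+O(\eta)$.

*Proof.* Integrating one eigenvalue at a time gives

$$\int_0^\infty\operatorname{Tr}g\big((A-B)/t\big)\,dt=\tfrac\pi2\|A-B\|_1 .$$

Let $\phi(x)=x/(x+i)$, so that $\operatorname{Tr}g(M)=\|\phi(M)\|_2^2$. For Hermitian $M,M'$ we have

$$\phi(M)-\phi(M')=i(M+i)^{-1}(M-M')(M'+i)^{-1}.$$

Together with $|\phi|\le1$, this implies

$$\|\phi(M)-\phi(M')\|_2\le\min\Big\{\|M-M'\|_2,\ 2\sqrt{\operatorname{rank}(M-M')}\Big\}. \tag{3}$$

Write $A/t-f(A/t)=R_t+S_t$, where $R_t$ comes from the eigenvalues with $|a_x|>Kt$ and $S_t$ from those with $|a_x|<t/K$. Then

$$\int_0^\infty\operatorname{rank}R_t\,dt\le\sum_x\frac{|a_x|}K\le\frac2K,
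\qquad
\int_0^\infty\|S_t\|_2^2\,dt\le\sum_x\int_{K|a_x|}^\infty\frac{a_x^2}{t^2}\,dt\le\frac2K .$$

The same bounds hold for $B$. Remove the four error terms one at a time, using (3) and the triangle inequality in $L^2(dt)$. This gives

$$\Big|\sqrt{\mathcal I}-\sqrt{\tfrac\pi2\|A-B\|_1}\Big|=O(K^{-1/2}).$$

Since $\|A-B\|_1\le4$, the lemma follows. ∎

## 4. The classical scheme: proof of Theorem 1

Put $R=1+16K^2$ and $J=\lceil R\log(1/\eta)\rceil$. The polynomial

$$P(x)=\frac{x^2}R\sum_{j=0}^{J-1}\Big(1-\frac{1+x^2}R\Big)^j
=g(x)\Big[1-\Big(1-\frac{1+x^2}R\Big)^J\Big]$$

satisfies $(1-\eta)g\le P\le g$ on $[-4K,4K]$. Hence $\int_0^\infty\operatorname{Tr}P(Z_t)\,dt=\mathcal I+O(\eta)$.

The monomials of $P$ have degrees between $2$ and $2J$, and their coefficients have absolute sum at most $J$. After expanding the powers of $Z_t$, it suffices to compute each of the $O(4^J)$ numbers

$$W=\int_0^\infty\operatorname{Tr}\big[f(C_1/t)\cdots f(C_k/t)\big]\,dt,
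\qquad C_j\in\{A,B\},\quad 2\le k\le2J,$$

to within $\eta/(J4^J)$.

Let $v(u)=e^{(1-1/k)u}w(u)$, and write $v(u)=\int\hat v(s)e^{isu}\,ds$. The function $\hat v$ has an elementary closed form. Both $\int|v|$ and the total variation of $v'$ are $O(K)$. Therefore

$$|\hat v(s)|\le\frac{O(K)}{1+s^2},\qquad|\hat v'(s)|=O(K\log K). \tag{4}$$

By the definition of $v$,

$$f(x)=\int\hat v(s)\operatorname{sgn}(x)|x|^{1/k+is}\,ds .$$

Define

$$\Psi(s_1,\dots,s_k)=\operatorname{Tr}\prod_{j=1}^k\operatorname{sgn}(C_j)|C_j|^{1/k+is_j}.$$

Hölder's inequality gives $|\Psi|\le2$ for real arguments. With $t=e^u$,

$$t\operatorname{Tr}\prod_jf(C_j/t)=\int_{\mathbb R^k}\Psi(s)\prod_j\hat v(s_j)\;e^{-iu\sum_js_j}\,ds .$$

Integrate first with $\sum_js_j$ held fixed. By (4), this exhibits the right side as the Fourier transform of a continuous integrable function of $\sum_js_j$. The left side is continuous and compactly supported in $u$. Fourier inversion at $0$ therefore gives

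$$W=2\pi\int_{\mathbb R^{k-1}}\Psi(s)\prod_{j=1}^k\hat v(s_j)\,ds_1\cdots ds_{k-1},
\qquad s_k=-\sum_{j<k}s_j. \tag{5}$$

Every matrix in the definition of $\Psi$ is a tensor product. So $\Psi(s)$ is a scalar times a product of $n$ traces of $d\times d$ matrices, and can be evaluated efficiently.

It remains to bound the number of evaluations independently of $n$ and $d$. Allow complex arguments with $\sum_js_j=0$ and $|\operatorname{Im}s_j|<1/k$. The real parts of the exponents $1/k+is_j$ are then positive and sum to $1$, so Hölder's inequality still gives $|\Psi|\le2$. By Cauchy's estimate, the partial derivatives of $\Psi$ in the variables of (5) have modulus at most $2k$.

Together with (4), this shows that the integrand of (5) has Lipschitz constant $K^{O(k)}$. Its integral outside $[-S,S]^{k-1}$ is at most $K^{O(k)}/S$ in absolute value. Take $S=K^{O(J)}$ and a grid of mesh $K^{-O(J^2)}$. The Riemann sum has the required accuracy and $K^{O(J^3)}=2^{\mathrm{poly}(1/\eta)}$ terms.

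Lemma 7 and Proposition 6 complete the proof. ∎

## 5. One clean qubit: proof of Theorem 2

In this section, "polynomial" refers to the input length and $1/\eta$. A register is *small* if its dimension is polynomial.

### 5.1 One scale suffices

We have $\mathcal I=\int\Phi(u)\,du$, where $\Phi(u)=e^u\operatorname{Tr}g(Z_{e^u})$. By the bounds on the local eigenvalues, $\Phi$ is supported in a known interval of polynomial length, on which $e^u\le4K$.

The matrix $Z_t$ has rank at most $8K/t$, and $u\mapsto f(e^u)$ is $O(K)$-Lipschitz. By (1), $\Phi$ is $O(K^2)$-Lipschitz. It therefore suffices to estimate $t\operatorname{Tr}g(Z_t)$ to inverse-polynomial accuracy for polynomially many $t$.

Fix such a $t$, and put

$$\theta=\frac t{4K},\qquad S_A=\{x:p(x)\ge\theta\},\qquad S_B=\{y:q(y)\ge\theta\}.$$

Each set has at most $1/\theta$ elements. The numbers $f(a_x/t)$ and $f(b_y/t)$ vanish outside $S_A$ and $S_B$ respectively.

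### 5.2 Circuits with small workspace

Call a matrix $M$ on $b$ qubits *implementable* if we can construct, in polynomial time, a circuit $U$ such that

$$M=(\langle0^a|\otimes I)\,U\,(|0^a\rangle\otimes I),$$

where the $a$-qubit register is small. We use four standard facts.

1. Adjoints of implementable matrices are implementable. So is $(M-M')/2$, using one control qubit.
2. A product of polynomially many implementable matrices is implementable [18]. Reuse the workspace, and after each factor increment a small counter if the workspace is nonzero. Then project the counter onto zero.
3. If $M$ is Hermitian and implementable, so are its Chebyshev polynomials of polynomial degree. They are obtained by alternating $U$ and $U^\dagger$, separated by the reflection $\mathsf R=2|0^a\rangle\langle0^a|-I$ [11].
4. Two calls to Trace Estimation give $2^{-b}\operatorname{Re}\operatorname{Tr}M$ to any inverse-polynomial accuracy. Indeed, $\operatorname{Tr}M=\frac12(\operatorname{Tr}U+\operatorname{Tr}U\mathsf R)$, and $2^a$ is polynomial.

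Every explicit unitary on a small register has a polynomial-size circuit. A conjunction of literals can be added modulo $2$ to a target bit with small workspace: count the satisfied literals, test the count, and undo the counting.

A comparison between a stored integer and a constant is a disjoint union of polynomially many conjunctions. Such comparisons can therefore be computed in the same way. The constant and the location of the integer may depend on small registers, since we can enumerate their values.

### 5.3 An in-place code

We compress in the spirit of Schumacher [20], using Duda's asymmetric numeral systems [7]. Set

$$\mu_i(x)=\lceil nd\,p_i(x)\rceil,\quad M_i=\sum_x\mu_i(x)\le(n+1)d,\quad c_i(x)=\sum_{x'<x}\mu_i(x'),\quad X_0=n(n+1)d .$$

For an integer $X\ge X_0$ and a symbol $x\in[d]$, define

$$\operatorname{push}^p_i(X,x)=M_i\Big\lfloor\frac X{\mu_i(x)}\Big\rfloor+c_i(x)+\big(X\bmod\mu_i(x)\big).$$

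This map is injective in $(X,x)$: the residue modulo $M_i$ determines $x$ and $X\bmod\mu_i(x)$. It is increasing in $X$, and

$$X\le\operatorname{push}^p_i(X,x)\le\frac{M_i}{\mu_i(x)}X+M_i\le\Big(1+\frac1n\Big)^2\frac X{p_i(x)} . \tag{6}$$

Define $\operatorname{push}^q_i$ in the same way.

We store a pair of positive integers $(X,Y)$ in an array of $b$ bits. They are written from opposite ends, with their least significant bits outermost and zeros in between. Two small fields hold their binary lengths. The pair *fits* if these lengths sum to at most $b$. Denote the resulting basis state by $|X,Y\rangle$.

**Lemma 8.** Let $b$ be polynomial. Consider the matrix that maps

$$|X,Y\rangle|x\rangle\mapsto|\operatorname{push}_i(X,x),Y\rangle|0\rangle$$

when $X\ge X_0$ and the result fits, and annihilates all other basis states. This matrix is implementable. The same holds for pushing onto $Y$.

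*Proof.* First raise a flag if the input is outside the stated domain. For each value of the small registers, this requires a conjunction to check the format and comparisons of $X$ with constants. The flag is never reset.

We next implement $(X,r)\mapsto(\mu X+r,0)$, for polynomial $\mu$ and $0\le r<\mu$, whenever the result fits.

Compute the new length $h$ into a small register. It is a step function of $X$ with polynomially many steps, so comparisons suffice. Then sweep through the first $h$ cells, applying to the carry $c$ and the current bit $\beta$ the map

$$(c,\beta)\mapsto\Big(\Big\lfloor\frac{\mu\beta+c}2\Big\rfloor,\ (\mu\beta+c)\bmod2\Big).$$

This is a permutation of $\{0,\dots,\mu-1\}\times\{0,1\}$. The carry starts at $r$ and ends at $0$, and the cells now hold $X'=\mu X+r$. The old length is the length of $\lfloor X'/\mu\rfloor$, so it can be erased by comparisons. Swap $h$ into the length field.

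The inverse circuit performs division with remainder. To push, divide by $\mu_i(x)$, obtaining a remainder $r$ and a positive quotient. Replace the small pair $(x,r)$ by $(0,c_i(x)+r)$. Then multiply by $M_i$ and add this value. All work registers return to zero. ∎

We call the adjoint of a push a *pop*.

Let $X(x_{>k})$ be obtained from $X_0$ by pushing $x_n,\dots,x_{k+1}$ with the $p$-code. Let $Y(y_{\le k})$ be obtained from $X_0$ by pushing $y_1,\dots,y_k$ with the $q$-code. By (6), their product is at most $e^2X_0^2/(q(y_{\le k})p(x_{>k}))$.

For a polynomial $\Gamma\ge1$ to be chosen, set $b=\lceil\log_2(30X_0^2\Gamma/\theta)\rceil$. Then

$$q(y_{\le k})\,p(x_{>k})\ge\theta/\Gamma\quad\Longrightarrow\quad\big(X(x_{>k}),Y(y_{\le k})\big)\text{ fits}. \tag{7}$$

Both $b$ and $t2^b$ are polynomial.

### 5.4 The compressed operator

Let $O_i$ be the unitary changing coordinates from the eigenbasis of $A_i$ to that of $B_i$. Put $O_{yx}=\prod_i(O_i)_{y_ix_i}$.

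Consider the following implementable product:

1. Project onto $Y=X_0$.
2. For $i=1,\dots,n$, pop a symbol from $X$ with the $p$-code, apply $O_i$ to it, and push it onto $Y$ with the $q$-code.
3. Project onto $X=X_0$.

Let $U$ be its implementing circuit. For $x\in S_A$ and $y\in S_B$, let $\tilde O_{yx}$ be its entry from $|X(x),X_0\rangle$ to $|X_0,Y(y)\rangle$. Each symbol is changed only once. Hence $\tilde O_{yx}=O_{yx}$ if all the intermediate pairs in (7) fit, and $\tilde O_{yx}=0$ otherwise.

Regard $O$ and $\tilde O$ as $S_B\times S_A$ matrices. We claim that

$$\|O-\tilde O\|_2^2\le\frac n{\theta\Gamma}. \tag{8}$$

If an entry is lost, then $q(y_{\le k})p(x_{>k})<\theta/\Gamma$ for some $0<k<n$. Since $p(x)q(y)\ge\theta^2$, it follows that $p(x_{\le k})q(y_{>k})>\theta\Gamma$. On the other hand, unitarity of each $O_i$ gives

$$\sum_{x,y\in[d]^n}|O_{yx}|^2\,p(x_{\le k})\,q(y_{>k})=1 .$$

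So the entries lost at a given $k$ have total squared modulus at most $1/(\theta\Gamma)$. This proves (8).

Let $F_A$ be the diagonal matrix with entry $f(a_x/t)$ at $|X(x),X_0\rangle$ for $x\in S_A$, and zero elsewhere. We can implement $F_A/(2K)$ to any inverse-polynomial accuracy in operator norm, as follows.

Run the sweep above with $O_i=I$ and the $p$-code on both sides. By (6), all intermediate pairs fit when $x\in S_A$, and the two projections remove invalid codes. During the sweep, accumulate $\operatorname{sgn}(a_x)$ and a rounded value of $\log|a_x|$ in a small register. Rotate an ancilla so that its amplitude on $|0\rangle$ is the corresponding value of $f(a_x/t)/(2K)$, and undo the sweep.

Define and implement $F_B$ symmetrically, on the states $|X_0,Y(y)\rangle$. On the full register of $U$, including its workspace, put

$$\tilde Z=|0^a\rangle\langle0^a|\otimes F_A-U^\dagger\big(|0^a\rangle\langle0^a|\otimes F_B\big)U .$$

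The matrix $\tilde Z/(4K)$ is implementable to any inverse-polynomial accuracy, and its dimension times $t$ is polynomial. The function $x\mapsto g(4Kx)$ is $4K$-Lipschitz on $[-1,1]$. Its Chebyshev series has bounded coefficients and reaches any inverse-polynomial uniform error at polynomial degree. By Section 5.2 and (1), Trace Estimation therefore yields $t\operatorname{Tr}g(\tilde Z)$ to any inverse-polynomial accuracy.

It remains to compare $\tilde Z$ with $Z_t$. On $\mathbb C^{S_A}\oplus\mathbb C^{S_B}$, put

$$F=\operatorname{diag}\big(f(a_x/t)\big)\oplus\operatorname{diag}\big(-f(b_y/t)\big),\quad
G=\begin{pmatrix}I&O^\dagger\\O&I\end{pmatrix},\quad
\tilde G=\begin{pmatrix}I&\tilde O^\dagger\\\tilde O&I\end{pmatrix}.$$

We have $Z_t=VFV^\dagger$, where the columns of $V$ are the relevant eigenvectors of $A$ and $B$, and $V^\dagger V=G$. By polar decomposition, $Z_t$ has the same nonzero eigenvalues as $G^{1/2}FG^{1/2}$. The same argument applies to $\tilde Z$ and $\tilde G$, with columns $|0^a\rangle|X(x),X_0\rangle$ and $U^\dagger|0^a\rangle|X_0,Y(y)\rangle$.

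Both Gram matrices have trace at most $2/\theta$. By (2) and (8),

$$\|G^{1/2}-\tilde G^{1/2}\|_2^2\le2\|O-\tilde O\|_1\le\frac2\theta\sqrt{n/\Gamma}.$$

Since $g(0)=0$, inequality (1) and Hölder's inequality give

$$t\,\big|\operatorname{Tr}g(Z_t)-\operatorname{Tr}g(\tilde Z)\big|
\le t\cdot2K\cdot2\sqrt{2/\theta}\;\|G^{1/2}-\tilde G^{1/2}\|_2
\le32K^2(n/\Gamma)^{1/4}.$$

A sufficiently large polynomial $\Gamma$ makes this as small as required. Section 5.1, Lemma 7 and Proposition 6 complete the proof. ∎

## 6. Hardness for qutrits: proof of Theorem 3

Let $m$ be the number of qubits in the Trace Estimation instance. Assume an oracle that estimates the trace distance between qutrit product states to a requested inverse-polynomial additive error.

Every Hamiltonian to which we apply the next definition is specified by polynomially many coefficients of polynomial magnitude, and acts on a space of dimension at most $2^m\cdot\mathrm{poly}$.

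Call $H$ *accessible* if the oracle lets us estimate $2^{-m}\operatorname{Tr}(H-c)_+$ to within any $\xi>0$. The running time must be polynomial in the description length, the coefficient magnitudes, $|c|$ and $1/\xi$.

If $H$ is accessible, we can also estimate $2^{-m}\operatorname{Tr}\varphi(H)$ for any explicit $\varphi$ with polynomial magnitude and Lipschitz constant. Indeed, on an interval containing the spectrum, a piecewise linear interpolant of $\varphi$ is a combination of polynomially many functions $(x-c)_+$ with polynomially bounded coefficients.

We show that increasingly expressive Hamiltonians are accessible. There are a constant number of steps. Each auxiliary parameter is polynomial in the parameters of the Hamiltonian being simulated and the inverse accuracy. The composed reduction is therefore polynomial.

### 6.1 A perturbation lemma

The following is a form of the standard second-order perturbation gadget [16].

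**Lemma 9.** Let $H(\Lambda)=\Lambda^2H_0+\Lambda H_1+H_2$ with all $H_j$ Hermitian. Let $P$ project onto $\ker H_0$, let $Q=I-P$, and assume $PH_1P=0$. Write $H_0^{-1}$ for the pseudoinverse, and let $\beta\ge1$ bound $\|H_0^{-1}\|$, $\|H_1\|$ and $\|H_2\|$. On the range of $P$, define

$$H_{\rm eff}=P\big(H_2-H_1H_0^{-1}H_1\big)P .$$

Put $R=4\beta^3$, and suppose that $\zeta=10\beta^5/\Lambda\le1$.

(a) For $|\lambda|\le R$, the block $C_\lambda=Q(H(\Lambda)-\lambda)Q$ is invertible on the range of $Q$, where it has the same inertia as $H_0$. Moreover $\|C_\lambda^{-1}QH(\Lambda)P\|\le1$. The Schur complement $S(\lambda)$ of this block in $H(\Lambda)-\lambda$ satisfies

$$\|S(\lambda)-(H_{\rm eff}-\lambda)\|\le\zeta .$$

(b) If $\beta$ is polynomial and the family $H(\Lambda)$ is accessible, then $H_{\rm eff}$ is accessible.

*Proof.* On the range of $Q$, the matrix $\Lambda^{-2}C_\lambda$ differs from $H_0$ by at most $2\beta/\Lambda\le1/(2\beta)$. It therefore has the same inertia. Its inverse has norm at most $2\beta$ and differs from $H_0^{-1}$ by at most $4\beta^3/\Lambda$. Also,

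$$QH(\Lambda)P=\Lambda\,Q(H_1+H_2/\Lambda)P,\qquad
S(\lambda)=P(H_2-\lambda)P-PH(\Lambda)Q\,C_\lambda^{-1}\,QH(\Lambda)P.$$

Substituting the estimates proves (a).

Let $\nu$ be the number of negative eigenvalues of $H_0$. Inertia is additive under Schur complementation. So for $|\lambda|\le R$, the number of eigenvalues of $H(\Lambda)$ below $\lambda$ equals $\nu$ plus the number of negative eigenvalues of $S(\lambda)$.

Since $R\ge\|H_{\rm eff}\|+2$, part (a) shows that the $(\nu+j)$-th smallest eigenvalue of $H(\Lambda)$ is within $\zeta$ of the $j$-th smallest eigenvalue of $H_{\rm eff}$. All the other eigenvalues lie outside $(-R,R)$. Hence

$$|\operatorname{Tr}\varphi(H(\Lambda))-\operatorname{Tr}\varphi(H_{\rm eff})|\le\zeta\operatorname{Lip}(\varphi)\operatorname{rank}P$$

whenever $\varphi$ vanishes outside $(-R,R)$. Choose such a $\varphi$ equal to $(x-c)_+$ on $[-R+1,R-1]$, and take $\Lambda$ polynomially large. ∎

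### 6.2 Product states produce interactions

Consider $n$ sites of dimension at most $3$. Give each local basis state a nonnegative integer *charge*. Assume that $m$ sites have two states of charge $0$, and every other site has exactly one. Let $N=\sum_iN_i$ be the total charge. The subspace $N\le7$ has dimension at most $2^m(1+2n)^7$.

**Lemma 10.** Let $h$ be a sum of Hermitian one-site terms that preserve charge. For $1\le j\le7$, let $V_j$ be a sum of one-site terms that lower charge by exactly $j$. Then

$$H=\Big(h+\sum_jV_j^\dagger V_j\Big)\Big|_{N=7}$$

is accessible.

*Proof.* For large $\Lambda$ and small $\delta$, put

$$Y=\Lambda^2(N-7)+\Lambda\sum_j\sqrt j\,(V_j+V_j^\dagger)+h-c,\qquad\omega=\delta^N=\bigotimes_i\delta^{N_i}.$$

Write $Y=\sum_iY_i$ as a sum of one-site terms, and let $y=\sum_i\|Y_i\|$. Define

$$\Theta=\operatorname{Tr}(\omega^{1/2}Y\omega^{1/2})_+=\max_{0\le\tau\le\omega}\operatorname{Tr}(\tau Y).$$

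We show that $\delta^{-7}\Theta$ approximates $\operatorname{Tr}(H-c)_+$, and then compute $\Theta$ with the oracle.

Let $Y'$ be the compression of $Y$ to $N\le7$. Apply Lemma 9(a) to $Y'$, with $H_0=N-7$. Since $H_0^{-1}=-1/j$ on $N=7-j$, the effective Hamiltonian is $H-c$. Given $0<\xi\le1$, choose $\Lambda$ so that $\zeta\le\xi$. Then $C_0$ and $C_{-\xi}$ are negative definite, and both $S(0)$ and $S(-\xi)$ are within $2\xi$ of $H-c$.

*Lower bound.* For $\psi$ of charge $7$, define $J\psi=\psi-C_0^{-1}QY'\psi$. Then $J^\dagger YJ=S(0)$. The second summand of $J\psi$ has charge at most $6$ and norm at most $\|\psi\|$. Thus

$$J^\dagger\omega^{-1}J\le\delta^{-7}(1+\delta),\qquad\text{equivalently}\qquad JJ^\dagger\le\delta^{-7}(1+\delta)\,\omega .$$

Let $\Pi$ be the positive spectral projector of $S(0)$. The matrix $\tau=\delta^7J\Pi J^\dagger/(1+\delta)$ is feasible, so

$$\Theta\ge\frac{\delta^7}{1+\delta}\operatorname{Tr}S(0)_+ . \tag{9}$$

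*Upper bound.* Split the space into $N\le7$ and $N>7$. Bounding the off-diagonal block by the arithmetic–geometric mean inequality gives

$$Y\le(Y'+\xi)\oplus(y+y^2/\xi)I .$$

Since $C_{-\xi}$ is negative definite, completing the square gives $Y'+\xi\le0_{N<7}\oplus S(-\xi)$. Therefore $Y$ is bounded above by the positive semidefinite matrix

$$0_{N<7}\oplus S(-\xi)_+\oplus(y+y^2/\xi)I_{N>7}.$$

For $\delta\le1/(2n)$, the weight of $\omega$ on $N>7$ is at most

$$(2n\delta)^8\operatorname{Tr}\big[(2n)^{-N}\big]\le(2n\delta)^8\,2^m(1+1/n)^n .$$

Consequently,

$$\Theta\le\delta^7\operatorname{Tr}S(-\xi)_++e\,2^m(2n\delta)^8(y+y^2/\xi). \tag{10}$$

Choose $\xi$, then $\Lambda$, then $\delta$. By (9) and (10), $2^{-m}\delta^{-7}\Theta$ approximates $2^{-m}\operatorname{Tr}(H-c)_+$ to any desired inverse-polynomial accuracy, with $\Lambda$ and $1/\delta$ polynomial.

*Using the oracle.* Let $\rho=\omega/\operatorname{Tr}\omega$, which is a product state. The numbers $2^{-m}\operatorname{Tr}\omega\in[1,e]$ and $\operatorname{Tr}\rho Y$ are easy to compute. Since $\operatorname{Tr}M_+=\frac12(\|M\|_1+\operatorname{Tr}M)$, it suffices to estimate $\|\rho^{1/2}Y\rho^{1/2}\|_1$.

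For $0<s\le1/(2y)$, the product

$$\tilde\sigma=\bigotimes_i\rho_i^{1/2}(I+sY_i)\rho_i^{1/2}$$

is positive definite and has trace at most $2$. Expanding it gives

$$\|\tilde\sigma-\rho-s\rho^{1/2}Y\rho^{1/2}\|_1\le e^{sy}-1-sy\le s^2y^2 .$$

Taking $s$ inverse-polynomially small, it suffices to estimate $\|\tilde\sigma-\rho\|_1$.

One more site corrects the normalisation. If positive product matrices $M,M'$ have traces $a\ge a'>0$, then

$$\frac1aM\otimes\operatorname{diag}(1,0),\qquad\frac1aM'\otimes\operatorname{diag}(1,\,a/a'-1)$$

are product states. Their difference has trace norm $(\|M-M'\|_1+a-a')/a$. Apply this to $\rho$ and $\tilde\sigma$, pad all sites with zeros to dimension $3$, and query the oracle. ∎

### 6.3 Selecting interactions

A *data system* consists of $m$ *memory sites*, with basis $|0\rangle,|1\rangle,|{*}\rangle$, and polynomially many *label sites*, with basis $|0\rangle,|{*}\rangle$. The *excited set* of a basis configuration is the set of sites in state $*$. Let $P_X$ project onto the configurations with excited set $X$.

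Let $\mathcal F$ be a family of sets of sites, each of size $1$, $2$ or $3$. A *move* is a triple $(X,s,b)$ such that $s\in X$, both $X$ and $X\setminus\{s\}$ belong to $\mathcal F$, and $b\ne*$ is a state of site $s$.

**Lemma 11.** For real $d_X$ and complex $w_{X,s,b}$ of polynomial magnitude, the Hamiltonian

$$H=\sum_{X\in\mathcal F}d_XP_X+\sum_{(X,s,b)}\big(w_{X,s,b}\,|b\rangle\langle{*}|_s\,P_X+\text{h.c.}\big),$$

acting on the configurations whose excited set lies in $\mathcal F$, is accessible.

*Proof.* **Charges and energies.** Number the data sites $1,\dots,S$. Give $*$ charge $1$, and give $0$ and $1$ charge $0$. Put $\kappa=3S^2+1$. Give the states $0$ and $1$ *energies* $0$ and $1$, and give $*$ at site $s$ energy

$$(m+1)(s+\kappa s^2+\kappa^2s^3).$$

If a configuration has charge at most $3$, its energy determines its number of $1$s and the first three power sums of its excited set. By Newton's identities, its charge and energy determine its excited set.

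A *class* $u=(X,k)$, with $X\in\mathcal F$, is a nonempty set consisting of all configurations with excited set $X$ and exactly $k$ ones. Write $N_u$, $E_u$ and $P_u$ for its charge, energy and projector. We have shown that a configuration lies in $u$ exactly when it has charge $N_u$ and energy $E_u$.

For each move $(X,s,b)$ and each class $u=(X,k)$, draw an edge $e$ from $u$ to $v=(X\setminus\{s\},k+b)$. Give it weight $w_e=w_{X,s,b}$. Isolated classes contribute known eigenvalues with known multiplicities, so we set them aside.

**Switches.** For each edge $e$, with endpoints $u$ and $v$, add a qutrit called a *switch*:

| State | Charge | Energy |
|---|---|---|
| $\lvert0\rangle$ | $0$ | $0$ |
| $\lvert e,u\rangle$ | $7-N_u$ | $-E_u$ |
| $\lvert e,v\rangle$ | $7-N_v$ | $-E_v$ |

Let $E$ be the total energy. Let $\mathcal S$ be the subspace with total charge $7$ and total energy $0$.

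An excited switch has charge at least $4$, so a basis state of $\mathcal S$ has at most one. It has at least one, because a data configuration of charge $7$ has positive energy. Hence $\mathcal S$ has the basis

$$|z\rangle|e,u\rangle,\qquad u\text{ an endpoint of }e,\quad z\in u, \tag{11}$$

where all other switches are in state $0$. Define

$$|\hat u\rangle=\frac1{\sqrt{\deg u}}\sum_{e\ni u}|e,u\rangle,\qquad\Pi=\sum_uP_u\otimes|\hat u\rangle\langle\hat u| .$$

**The Hamiltonian.** We apply Lemma 10. Put $w'_e=w_e\sqrt{\deg u\,\deg v}$ for an edge $e$ from $u$ to $v$, and take

$$V_1=\sum_s\sum_{b\ne*}|b\rangle\langle{*}|_s+\sum_{e:u\to v}\overline{w'_e}\,|e,u\rangle\langle e,v| ,$$

$$V_j=\Lambda\sum_{u:\,7-N_u=j}\ \sum_{e\ni u}\frac{|0\rangle\langle e,u|}{\sqrt{\deg u}}\qquad(j=4,5,6).$$

All other $V_j$ are zero. Each term acts on one site and lowers charge by the required amount. Let $h$ be the sum of:

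- $\Lambda'^2E$;
- $(d_X-\Lambda^2)|e,u\rangle\langle e,u|$, for each edge $e$ and each endpoint $u=(X,k)$;
- the negatives of the terms of $V_1^\dagger V_1$ in which both factors act on the same site.

By Lemma 10, the resulting Hamiltonian on charge $7$ is accessible. The spectrum of $E$ is integral. By Lemma 9(b), with $H_0=E$, $H_1=0$ and large parameter $\Lambda'$, the compression of the remaining terms to $\mathcal S$ is accessible.

We compute this compression in the basis (11).

- The terms $V_j^\dagger V_j$ with $j\ge4$ move the switch excitation and leave the data unchanged. Within $\mathcal S$, the new switch state must refer to the same class. Together they give $\Lambda^2\Pi$.
- A term of $V_1^\dagger V_1$ on two different data sites changes the excited set but not the switch. It leaves $\mathcal S$.
- A term on two different switches requires two excited switches, so it vanishes.
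- A term that changes a switch from $|e,u\rangle$ to $|e,v\rangle$ and lowers a data site stays in $\mathcal S$ only if the data pass from class $u$ to class $v$. This forces the site $s$ and the state $b$ to be those of the edge $e$.

The compression is therefore

$$\Lambda^2(\Pi-I)+\sum_Xd_XP_X+\sum_{e:u\to v}\big(w'_e\,|b\rangle\langle{*}|_sP_u\otimes|e,v\rangle\langle e,u|+\text{h.c.}\big).$$

Apply Lemma 9(b) again, with $H_0=\Pi-I$ and $H_1=0$. Identify the range of $\Pi$ with the data space through $|z\rangle\mapsto|z\rangle|\hat u\rangle$ for $z\in u$. The coefficient of the edge $e$ becomes $w'_e/\sqrt{\deg u\,\deg v}=w_e$. So the effective Hamiltonian is $H$. ∎

### 6.4 A controller coupled to the memory

**Lemma 12.** Let $\mathcal Q$ be a set of polynomial size. On $\mathbb C^{\mathcal Q}\otimes(\mathbb C^2)^{\otimes m}$, let

$$H=\sum_r\big(\alpha_r\,|q'_r\rangle\langle q_r|\otimes|b'_r\rangle\langle b_r|_{j_r}+\text{h.c.}\big)$$

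have polynomially many terms, with $q_r\ne q'_r$, bits $b_r,b'_r$, and $|\alpha_r|\le1$. Then $H$ is accessible.

*Proof.* Use one label site for each $q\in\mathcal Q$ and one for each term $r$. Let $\mathcal F$ contain the singletons $\{q\}$ and, for each $r$, the five sets

$$\{q,r\},\quad\{q,r,j\},\quad\{r,j\},\quad\{q',r,j\},\quad\{q',r\},$$

where subscripts $r$ are omitted. The configurations whose excited set is a singleton span $\mathbb C^{\mathcal Q}\otimes(\mathbb C^2)^{\otimes m}$.

Define three Hamiltonians of the form in Lemma 11.

- $H_0$ has diagonal values $1,2,1,2,1$ on the five sets, and moves of weight $1$ between consecutive sets. The move from $\{q,r,j\}$ to $\{q,r\}$ leaves site $j$ in state $b$. The move from $\{q',r,j\}$ to $\{q',r\}$ leaves it in state $b'$.
- $H_1$ has the moves $\{q,r\}\to\{q\}$ of weight $1$ and $\{q',r\}\to\{q'\}$ of weight $\alpha_r$.
- $H_2=\sum_r\big(P_{\{q_r\}}+|\alpha_r|^2P_{\{q'_r\}}\big)$.

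Fix $r$ and all memory bits other than $j$. The five sets then carry seven configurations. Two are isolated under $H_0$, with eigenvalue $1$: the set $\{q,r\}$ with bit $1-b$, and the set $\{q',r\}$ with bit $1-b'$. On the other five, $H_0$ is

$$\begin{pmatrix}1&1&0&0&0\\1&2&1&0&0\\0&1&1&1&0\\0&0&1&2&1\\0&0&0&1&1\end{pmatrix}.$$

This matrix has determinant $-1$, and the first column of its inverse is $(1,0,-1,1,-1)^{\mathsf T}$. By symmetry, the inverse has entries $1$ at $(1,1)$ and $(5,5)$, and $-1$ at $(1,5)$ and $(5,1)$.

Thus $\ker H_0$ is the span of the singleton configurations, and $\|H_0^{-1}\|=O(1)$. The diagonal entry of $H_0^{-1}$ is $1$ on every configuration with excited set $\{q,r\}$ or $\{q',r\}$, whatever the value of bit $j$. Hence the compression of $H_1H_0^{-1}H_1$ to $\ker H_0$ is $H_2-H$.

The effective Hamiltonian of $\Lambda^2H_0+\Lambda H_1+H_2$ is therefore $H$. Lemmas 11 and 9(b) finish the proof. ∎

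### 6.5 Recovering the trace of a circuit

We use a cyclic Feynman clock [10], as in [14].

Let $U$ be the given circuit on $m$ qubits. Add two controller qubits. Replace each gate by five steps: swap its two qubits into the controller, apply the gate there, and swap them back. This gives

$$I_4\otimes U=U_{T-1}\cdots U_0,\qquad T\ge5,$$

where each step acts on the controller qubits and at most one memory qubit. Put

$$W=\sum_{t\in\mathbb Z_T}|t+1\rangle\langle t|\otimes U_t,\qquad H=\tfrac12(W+W^\dagger).$$

Expanding each $U_t$ in matrix units puts $H$ in the form of Lemma 12, with $\mathcal Q=\mathbb Z_T\times\{0,1\}^2$. So $H$ is accessible.

Let $\varphi$ be the Chebyshev polynomial of degree $T$, which is $T^2$-Lipschitz on $[-1,1]$. Since $W$ is unitary, $\varphi(H)=\frac12(W^T+W^{-T})$. The $T$ diagonal blocks of the power $W^T$ are cyclic rotations of the product $U_{T-1}\cdots U_0$. Therefore

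$$2^{-m}\operatorname{Tr}\varphi(H)=4T\cdot2^{-m}\operatorname{Re}\operatorname{Tr}U .$$

We can estimate the left side to any inverse-polynomial accuracy. This proves Theorem 3. ∎

## 7. What remains open

Theorems 1 and 2 cover qubits, but Theorem 3 does not: both the memory sites and the switches use three levels. Whether the case $d=2$ has a classical FPRAS remains open. The polynomials in all three theorems have large degree, and we have not tried to optimise them.
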